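\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\title[Cooling coupled Wasserstein gradient flows]{Exponential convergence of cooled coupled Wasserstein gradient flows to the optimal transport map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\ddt}{\frac{\mathrm d}{{\mathrm d}t}}
\newcommand{\nml}{{\mathbf n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nrg}{{\mathcal E}}
\newcommand{\Av}{{\mathsf E}}
\newcommand{\D}{{\mathsf D}}
\newcommand{\Fl}{{\mathcal J}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\jb}{\langle\eta\rangle}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

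\begin{document}

\begin{abstract}
Canc\`es, Matthes, Medina and Schmitzer relaxed the Angenent--Haker--Tannenbaum (AHT) scheme to a continuum of coupled Wasserstein gradient flows, which converges to the entropic optimal plan.
We prove that the regularization can be sent to zero exponentially fast along this flow.
The cooled flow stays in the set of couplings and converges at an exponential rate to the \emph{unregularized} optimal transport map, from every initial plan and in every dimension.
This holds in the classical regularity setting of Caffarelli, Urbas and Trudinger--Wang.
If the cooling is stopped at level $\eps$, the entropic plan is reached in time $O(\log(1/\eps))$, and is then approached at a rate that does not depend on $\eps$.
Both the exponential and the logarithmic order are optimal among all schedules.
The main step is a nonlinear stability estimate that is uniform in the regularization up to the boundary.
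\end{abstract}

\keywords{Angenent--Haker--Tannenbaum scheme, fibered Wasserstein gradient flow, entropic optimal transport, annealing, conormal estimates}
\subjclass[2020]{35K51, 35B25, 35B40, 49Q22}

\maketitle

\section{Introduction}

\subsection{Problem setup}
Let $\mu$ and $\nu$ be probability measures on smooth compact domains $X,Y\subset\R^d$, and let $V$ be a smooth cost on $X\times Y$. Starting from a coupling $\rho^0\in\Gamma(\mu,\nu)$, we consider the evolution
\begin{align}
\label{eq:PDE1}
\partial_t\rho&=\kappa(t)\Delta_X\rho+\nabla_X\cdot\big(\rho\,\nabla_X[V(x,y)-\Pi(t,x)]\big),\\
\label{eq:PDE2}
0&=\nml\cdot\big(\kappa(t)\nabla_X\rho+\rho\,\nabla_X[V(x,y)-\Pi(t,x)]\big)\quad\text{for }x\in\partial X,\\
\label{eq:PDE3}
\rho_t&\in\Gamma(\mu,\nu).
\end{align}
Each $y\in Y$ labels a phase that moves in $X$, so the second marginal is conserved. The pressure $\Pi$ enforces the first marginal and is found from a linear Neumann problem.

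For constant $\kappa>0$ this is the system of Canc\`es, Matthes, Medina and Schmitzer \cite{CMMS}. They interpret it as the gradient flow of the entropic transport objective in a fibered Wasserstein distance, construct weak solutions, and prove convergence to the entropic optimal plan, without a rate. Here $\kappa$ decreases in time, and the aim is to reach the solution $T$ of Monge's problem.

\subsection{First motivation: a convergent Angenent--Haker--Tannenbaum scheme}
The AHT scheme \cite{AHT,Brenier} lowers the cost of a transport map by measure preserving rearrangements. Formally it is \eqref{eq:PDE1}--\eqref{eq:PDE3} with $\kappa=0$, restricted to maps. Nguyen and Nguyen \cite{NN} proved exponential convergence for data close to the gradient of a strictly convex function. Convergence from all data is false: for the quadratic cost every gradient map is stationary, including the map of maximal cost. A constant $\kappa>0$ removes these traps, but it also changes the limit. This leaves open whether a flow of AHT type can find $T$ itself from every starting point, and how fast.

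Two other families of flows are related to this question. The projected Langevin dynamics of Conforti, Lacker and Pal \cite{CLP} also preserves both marginals. It converges exponentially to the entropic plan for large regularization \cite{CLP}, and on tori for every fixed regularization, at a rate that depends on it \cite{FSZ}. Parabolic Monge--Amp\`ere flows converge exponentially to $T$ \cite{KSW,AK}. They are fully nonlinear equations for $c$-convex potentials, and they meet the marginal constraint only in the limit.

\subsection{Second motivation: cooling schedules}
Lowering the regularization geometrically is a standard heuristic in computational transport \cite{Schmitzer}. There are guarantees for finite problems with integral marginals \cite{CCLPR}, but the schedules known to work are often much slower. Simulated annealing needs logarithmic cooling in the presence of energy barriers \cite{HKS}. For the annealed Sinkhorn iteration of \cite{Chizat24}, a concave sequence of inverse temperatures must grow sublinearly.

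There is also a specific obstacle for \eqref{eq:PDE1}--\eqref{eq:PDE3}. The traps of the AHT scheme survive as plans with dissipation $O(\kappa)$ and excess energy of order one (Remark \ref{rem:noPL}). A global inequality between energy and dissipation can therefore give at best a decay like $\exp(-C\int_0^t\kappa)$, which does not tend to zero for an integrable schedule. We show that exponential cooling succeeds nevertheless, because the flow enters a stable region at moderate $\kappa$ and never leaves it.

\subsection{Outline}\hfill

\textit{Exponential convergence to the optimal map.}
The main result is Theorem \ref{thm:main} in Section \ref{sec:main}. There is $\gamma_0>0$ such that, for every schedule with $\kappa(0)=1$ and $-\gamma_0\kappa\le\dot\kappa\le0$, and for every initial plan,
\begin{equation}
\label{eq:headline}
\int_{X\times Y}|y-T(x)|^2\dd\rho_t\le C\kappa(t)\qquad\text{for all }t\ge0.
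\end{equation}
In particular $\kappa(t)=e^{-\gamma_0t}$ gives exponential convergence. If the cooling stops at level $\eps$ at time $t_\eps$, then the entropic plan $\rho^\eps$ is approached as
\[
\|\rho_t-\rho^\eps\|_{TV}\le C\eps^{-1}e^{-\theta(t-t_\eps)},
\]
with $C$ and $\theta$ independent of $\eps$. The result covers the quadratic cost on uniformly convex domains with smooth positive densities, and more generally costs satisfying the weak Ma--Trudinger--Wang condition on uniformly $c$-convex domains. It makes no claim about $\kappa\equiv0$ or about non-smooth optimal maps, and $\gamma_0$ is not explicit.

\textit{Moderate regularization.}
Section \ref{sec:prelim} proves well-posedness for arbitrary initial plans. Section \ref{sec:moderate} shows that all solutions come close to each other while $\kappa$ is bounded below.

\textit{An approximate solution.}
Under exponential cooling the phases lag behind equilibrium by a fixed relative amount. In Section \ref{sec:approx} we correct the cost for this lag and use a symmetric Sinkhorn scaling to build an approximate solution with exact marginals. Its residual is concentrated in a boundary layer of width $\sqrt\kappa$.

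\textit{Uniform stability.}
Section \ref{sec:stability} shows that the linearized flow is coercive uniformly in $\kappa$, and that the nonlinearity is controlled on a ball of radius of order $\kappa^{1/4}$. The residual has exactly this order, with a prefactor that is small with the cooling rate. We borrow conormal norms from the theory of inviscid limits \cite{MR}, and weights that depend on the order of differentiation from kinetic theory \cite{Guo}.

\textit{Optimality.}
Section \ref{sec:lower} shows that no schedule gives faster than exponential convergence, and that time of order $\log(1/\eps)$ is needed to reach $\rho^\eps$.

\subsection{General hypotheses}
\begin{itemize}
\item $X$ and $Y$ are closures of bounded connected open subsets of $\R^d$ with smooth boundary. The measure $\mu$ has a smooth positive density on $X$, also written $\mu$, and $V\in C^\infty(X\times Y)$.
\item There are a smooth diffeomorphism $T:X\to Y$ with $T_\sharp\mu=\nu$, a function $\Pi_*\in C^\infty(X)$ and constants $\lambda,\Lambda>0$ such that
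\[
c(x,a):=V(x,T(a))-V(a,T(a))-\Pi_*(x)+\Pi_*(a)
\]
satisfies
\begin{equation}
\tag{H1}\label{H1}
\lambda|x-a|^2\le c(x,a)\le\Lambda|x-a|^2\qquad\text{on }X\times X.
\end{equation}
\item There is a smooth field $\xi:X\times X\to\R^d$ with $\xi(a,a)=0$ and
\begin{equation}
\tag{H2}\label{H2}
\xi\cdot\nabla_Xc\ge\lambda|x-a|^2\quad\text{on }X\times X,\qquad \xi\cdot\nml\ge0\quad\text{on }\partial X\times X.
\end{equation}
\item A \emph{schedule} is a continuous, piecewise $C^1$ function $\kappa:[0,\infty)\to(0,\infty)$. It is \emph{$\gamma$-admissible} if $\kappa(0)=1$ and $\gamma_t:=-\dot\kappa(t)/\kappa(t)\in[0,\gamma]$.
\item Unless stated otherwise, $C$ and $\theta$ denote large and small positive constants that depend only on $X,Y,\mu,\nu,V$. They may change from line to line.
\end{itemize}

Suppose that $V=\frac12|x-y|^2$, that $X$ and $Y$ are uniformly convex, and that $\nu$ also has a smooth positive density. Then the Brenier map is $T=\nabla u$ with $u\in C^\infty(X)$ uniformly convex \cite{Caffarelli,Urbas}. With $\Pi_*=\frac12|x|^2-u$ one finds $c=u(x)-u(a)-\nabla u(a)\cdot(x-a)$, so \eqref{H1} and \eqref{H2} hold with $\xi=x-a$. Ma--Trudinger--Wang costs are treated in the Appendix.

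\section{Preliminaries}
\label{sec:prelim}

For the analysis we label the phases by $a=T^{-1}(y)$. Plans then become elements of $\Gamma(\mu,\mu)$, and
\[
\int V\dd\rho-\int V(x,T(x))\dd\mu=\int c\dd\rho .
\]
By \eqref{H1}, $T$ is thus the unique optimal map, and $\Pi_*$ is a Kantorovich potential.

We write $m=\mu\otimes\mu$, $\nabla=\nabla_X$, and $r$ for the density of $\rho$ with respect to $m$. The vertical average is $\Av F(x)=\int F(x,a)\dd\mu(a)$. The weak divergence is defined by $\langle\Div J,\psi\rangle=-\int J\cdot\nabla\psi\dd m$ for all smooth $\psi$, so it includes the boundary flux. Let $Q$ be the orthogonal projection of $L^2(\mu;\R^d)$ onto gradients. By elliptic regularity for the Neumann problem, $Q$ is bounded on $L^s$ for $1<s<\infty$. With $p=\Pi-\Pi_*-\kappa\log\mu$, the system \eqref{eq:PDE1}--\eqref{eq:PDE3} reads
\begin{equation}
\label{eq:flow}
\partial_tr=\Div\big(\kappa\nabla r+r\nabla(c-p)\big),\qquad\nabla p=Q\,\Av(r\nabla c).
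\end{equation}
As in \cite{CMMS}, a \emph{weak solution} is a weakly continuous curve of couplings that satisfies \eqref{eq:flow} against smooth test functions with $\nml\cdot\nabla\psi=0$, all derivatives being put on $\psi$. For a singular plan, $\Av(r\nabla c)$ means the conditional expectation of $\nabla c$ given $x$. Since this field is bounded,
\begin{equation}
\label{eq:pressure}
\|\nabla p\|_{L^s}\le C_s\quad(s<\infty),\qquad\operatorname{osc}p\le C.
\end{equation}

\begin{lemma}
\label{lem:wp}
For every schedule and every $\rho^0\in\Gamma(\mu,\mu)$ there is a unique weak solution. On compact subintervals of $(0,\infty)$ it has a bounded density with $\nabla r\in L^2$, and this holds up to $t=0$ if $\rho^0$ has a bounded density. If $t\ge1$ and $\underline\kappa\le\kappa\le1$ on $[t-1,t]$, then $r_t\le C(\underline\kappa)$.
\end{lemma}

\begin{proof}
The Neumann heat kernel of $\Div\nabla$ obeys the classical bounds
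\[
h_\tau+\sqrt\tau\,|\nabla h_\tau|\le C\tau^{-d/2}e^{-\theta|x-x'|^2/\tau}\qquad(\tau\le1).
\]
After the time change $\tau=\int\kappa$, the weak formulation is equivalent to Duhamel's formula.

Fix $s>d+2$. For a signed measure $\rho$ on $X\times X$, let $\|\rho\|_{(s)}$ be the $L^s(\mu)$ norm of the density of the first marginal of $|\rho|$. Every coupling has norm one. The pressure is linear in $\rho$, and $\|\rho\nabla p[\rho']\|_{(s/2)}\le C\|\rho\|_{(s)}\|\rho'\|_{(s)}$. The kernel $\nabla h_\tau$ maps $\|\cdot\|_{(s/2)}$ to $\|\cdot\|_{(s)}$ with norm $C\tau^{-1/2-d/(2s)}$, which is integrable. The contraction principle gives uniqueness and local existence, with a lifetime controlled by $\|\rho^0\|_{(s)}$ and the bounds on $\kappa$.

Now freeze $p$. By the same estimate, the resulting linear equation is well posed and its solution depends continuously on $\nabla p\in L^l_tL^s_x$ for large $l<\infty$. Approximating $p$ by smooth functions shows that $\rho_t\ge0$. The second marginal is conserved. The density $n$ of the first marginal solves $\partial_tn=\Div(\kappa\nabla n+(1-n)\nabla p)$, so $n\equiv1$. Hence $\rho_t$ is a coupling and the solution is global.

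For the smooth approximations, Duhamel's formula in a fixed fiber gives smoothing from $L^l$ to $L^{l'}$ whenever $0\le1/l-1/l'\le1/s$ and $l'\ge s/(s-1)$. The constants depend only on \eqref{eq:pressure} and the bounds on $\kappa$. Finitely many steps give the $L^\infty$ bounds, and testing with $r$ bounds $\nabla r$ in $L^2$. These bounds pass to the limit.
\end{proof}

For $t>0$ we may therefore test \eqref{eq:flow} with any $\psi$ such that $\psi,\nabla\psi\in L^2$. Testing with $\log(r+\tau)$ and letting $\tau\downarrow0$ gives
\begin{equation}
\label{eq:entropy}
\ddt\int r\log r\dd m=-\int\Big(\kappa\frac{|\nabla r|^2}{r}+\nabla r\cdot\nabla(c-p)\Big)\dd m .
\end{equation}

We next introduce the derivatives in which a plan concentrated near the diagonal is smooth. Cover $X$ by finitely many coordinate boxes, in charts $z=(z',z_d)$ in which $\mu$ is the Lebesgue measure and $\partial X$, if it meets the chart, is $\{z_d=0\}$. Such charts are obtained from ordinary ones by replacing $z_d$ with the primitive in $z_d$ of the density. For each box take a cutoff $\chi$ supported in the chart and equal to one near the box, and set
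\[
Z_j=\partial_d(z_d\chi)\,\partial_j-\partial_j(z_d\chi)\,\partial_d,\qquad j=1,\dots,d-1.
\]
These finitely many fields are tangent to $\partial X$, preserve $\mu$, and equal $\partial_j$ on their box. We let them act \emph{diagonally} on $X\times X$, that is, $ZF=Z(x)\cdot\nabla_xF+Z(a)\cdot\nabla_aF$. We write $Z^\beta$ for a product of $|\beta|$ such fields; if $d=1$ only the empty product occurs.

Each $Z$ is skew-adjoint in $L^2(m)$ and commutes with integration in either variable. If $Z'$ is the Jacobian matrix of $Z$ at $x$, then
\begin{equation}
\label{eq:comm}
\begin{gathered}
Z\nabla F=\nabla ZF-Z'^{\top}\nabla F,\qquad Z\Div J=\Div(ZJ-Z'J),\\
ZQ-QZ=-QZ'(I-Q)-(I-Q)Z'^{\top}Q .
\end{gathered}
\end{equation}
The second identity is the adjoint of the first. For the third, apply the first to the gradient $QF$ and the second to $\Div(QF-F)=0$. We fix $k:=2d$ and put, for functions of $x$ alone,
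\[
|q|_j^2=\sum_{|\beta|\le j}\int|Z^\beta q|^2\dd\mu .
\]
By \eqref{eq:comm} and induction, $|QF|_j\le C|F|_j$ and $|Z^\beta QF-QZ^\beta F|_0\le C|F|_{|\beta|-1}$.

Finally, for functions $\Theta,f\ge0$ on $X$,
\begin{equation}
\label{eq:sobolev}
\sup\Theta\le C\sum_{|\alpha|\le d-1}\|Z^\alpha\Theta\|_{W^{1,1}},\qquad
\int\Theta f\dd\mu\le C\|\Theta\|_{W^{1,1}}\sum_{|\alpha|\le d-1}\|Z^\alpha f\|_{L^1}.
\end{equation}
Both follow in each box from the one-dimensional embedding $W^{1,1}\subset L^\infty$, applied in every variable. For the second, bound the integral by $\int\sup_{z_d}\Theta\dd z'\cdot\int\sup_{z'}f\dd z_d$.

\section{Moderate regularization}
\label{sec:moderate}

Up to a constant, the entropic transport objective on $\Gamma(\mu,\mu)$ is
\[
\nrg_\kappa(\rho)=\int c\dd\rho+\kappa\int r\log r\dd m .
\]
Its minimizer $\rho^\kappa$ is the only coupling with a density of the form $r^\kappa=e^{\varphi(x)+\psi(a)-c/\kappa}$. The potentials are bounded, and unique up to opposite constants \cite{Nutz}. The marginal conditions give $r^\kappa\le e^{2\|c\|_\infty/\kappa}$. Moreover $\nrg_\kappa(\rho)-\nrg_\kappa(\rho^\kappa)=\kappa H(\rho\,|\,\rho^\kappa)$, where $H$ is the relative entropy.

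The next proof compares $\rho_t$ with the Gibbs measure of its own pressure, a device taken from the analysis of mean-field Langevin dynamics \cite{Chizat22,NWS}.

\begin{lemma}
\label{lem:moderate}
Let $\underline\kappa>0$, $\gamma\ge0$ and $t\ge s+1$. Suppose that $\underline\kappa\le\kappa\le1$ and $-\gamma\le\dot\kappa\le0$ on $[s,t]$. Then every weak solution on $[s,t]$ satisfies
\[
\|r_t-r^{\kappa(t)}\|_{L^2(m)}^4\le C\big(e^{-\theta(t-s)}+\gamma\big),
\]
where $C$ and $\theta$ depend also on $\underline\kappa$.
\end{lemma}

\begin{proof}
The vertical average of the flux in \eqref{eq:flow} is $(I-Q)\Av(r\nabla c)$, which is orthogonal to $\nabla p$. Hence \eqref{eq:entropy} gives
\begin{equation}
\label{eq:dissipation}
\ddt\nrg_{\kappa}(\rho_t)=-\mathcal I+\dot\kappa\int r\log r\dd m\le-\mathcal I,\qquad
\mathcal I:=\int|\nabla(\kappa\log r+c-p)|^2\dd\rho_t .
\end{equation}
The bound on $r^\kappa$ shows that $\kappa\mapsto\min\nrg_\kappa$ is Lipschitz on $[\underline\kappa,1]$. So $F(t):=\kappa H(\rho_t\,|\,\rho^{\kappa})$ satisfies $\dot F\le-\mathcal I+C\gamma$.

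Let $\tilde\rho=e^{(p-c)/\kappa+z(a)}m$, where $z$ normalizes each fiber. The measure $\mu$ satisfies a logarithmic Sobolev inequality. By \eqref{eq:pressure} and the Holley--Stroock perturbation lemma \cite{BGL}, so do the fibers of $\tilde\rho$, uniformly. Thus $\mathcal I\ge\theta H(\rho_t\,|\,\tilde\rho)$. The function $\log(\mathrm d\rho^\kappa/\mathrm d\tilde\rho)$ is the sum of a function of $x$ and a function of $a$, so it has the same integral against all couplings. Therefore
\[
H(\rho_t\,|\,\tilde\rho)=H(\rho_t\,|\,\rho^\kappa)+H(\rho^\kappa\,|\,\tilde\rho)\ge H(\rho_t\,|\,\rho^\kappa),
\]
and $\dot F\le-\theta F+C\gamma$. From time $s+1$ on, the densities are bounded by Lemma \ref{lem:wp}. So $F(s+1)\le C$, and Pinsker's inequality gives $\|r_t-r^\kappa\|_{L^2}^4\le C\|r_t-r^\kappa\|_{L^1}^2\le CF(t)$. Gronwall's lemma concludes the proof.
\end{proof}

\section{An approximate solution}
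\label{sec:approx}

In this section and the next, $\delta>0$ is a small number, which we decrease finitely many times. The schedule is $\delta$-admissible and reaches the value $\delta^4$ for the first time at $t_1$. We work on $[t_1,\infty)$. \emph{All constants are independent of $\delta$, of $t$ and of the schedule.} We set
\[
\sigma=\sqrt{\kappa(t)}\le\delta^2,\qquad\eta=\frac{x-a}{\sigma},\qquad\jb=(1+|\eta|^2)^{1/2}.
\]

Let $A(a)=\nabla^2c(a,a)$, so that $A\ge2\lambda I$ by \eqref{H1}. Away from the boundary, phase $a$ should behave like an Ornstein--Uhlenbeck process with drift matrix $A(a)$. Its covariance is then $\kappa M^{-1}$, where
\begin{equation}
\label{eq:M}
M(t,a)^{-1}=A^{-1}+R,\qquad R(t,a)=\int_{t_1}^t\gamma_s\frac{\kappa(s)}{\kappa(t)}\,e^{-2(t-s)A}A^{-1}\dd s .
\end{equation}
We take \eqref{eq:M} as the definition of $M$ and put $B=M-A$. These matrices are symmetric and commute. From $\partial_tM^{-1}=2I-(2A-\gamma_t)M^{-1}$ we get $\partial_tM+\gamma_tM+2MB=0$. Since $\|e^{-2sA}\|_{C^j}\le C_je^{-2\lambda s}$, the matrices $R$ and $\partial_tR$ are bounded by $C_j\delta$ in $C^j(X)$.

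If $\kappa\equiv\eps$ on some interval $[t_\eps,\infty)$, these bounds gain a factor $e^{-\lambda(t-t_\eps)}$ there. In that case we let $t_3=t_\eps+\lambda^{-1}\log(1/\eps)+1$ and multiply $R$ by $\min\{1,(t_3-t)_+\}$, so that $B=0$ for $t\ge t_3$. In all cases
\begin{equation}
\label{eq:riccati}
\|B\|_{C^j}+\|\partial_tB\|_{C^j}\le C_j\delta,\qquad\|\partial_tM+\gamma_tM+2MB\|_{C^j}\le C_j\sigma .
\end{equation}

Define the corrected cost and its symmetrization by
\[
\tilde c(x,a)=c(x,a)+\tfrac12(x-a)\cdot B(t,a)(x-a),\qquad\bar c(x,a)=\tfrac12\big(\tilde c(x,a)+\tilde c(a,x)\big).
\]
For small $\delta$ both satisfy \eqref{H1}, and $\tilde c$ satisfies \eqref{H2}, with constants $\lambda/2$ and $2\Lambda$. Both differ from $\frac12(x-a)\cdot M(t,a)(x-a)$ by a function that vanishes to third order on the diagonal. Put
\begin{equation}
\label{eq:rbar}
\bar r=\sigma^{-d}e^{\phi(x)+\phi(a)-\bar c/\kappa},\qquad w=\sigma^{-d}e^{\phi(x)+\phi(a)-\tilde c/\kappa},
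\end{equation}
where $\phi(t,\cdot)$ is the unique function with $\Av\bar r=1$. It exists because $\bar rm$ is the entropic plan of the symmetric cost $\bar c$, and it is smooth in $x$. The coupling $\bar rm$ will be our approximate solution, and $w$ will serve as a weight. Symmetric scalings of Gaussian kernels near a boundary are also studied in \cite{KHHCM}. We derive the uniform bounds we need directly.

Let $\ell\in C^\infty(X)$ be $1$-Lipschitz, positive in the interior, and zero on $\partial X$ with $\nabla\ell\neq0$ there. The boundary layer is measured by $\omega=\sigma/(\sigma+\ell)$, which satisfies
\begin{equation}
\label{eq:omega}
\sigma\le C\omega,\qquad\omega(a)\le C\jb\,\omega(x),\qquad\int\omega^2\dd\mu\le C\sigma .
\end{equation}
We write $F=\OO(h)$ if $|Z^\beta F|\le C_\beta\jb^{N_\beta}h$ for every $\beta$. By \eqref{eq:omega} it does not matter whether $\omega$ is evaluated at $x$ or at $a$ in such a bound. The fields $Z$ are tangent to the diagonal. So if a smooth $F$ vanishes there to order $j$, then $|Z^\beta F|\le C_\beta|x-a|^j$, and $F=\OO(\sigma^j)$. Since $Z\ell$ is a smooth multiple of $\ell$, we also have $e^{-\ell/\sigma}=\OO(\omega)$.

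\begin{lemma}
\label{lem:phi}
Let $Pf(x)=\int\bar r(x,a)f(a)\dd\mu(a)$. Then:
\begin{enumerate}[label=\roman*)]
\item $\phi=\OO(1)$, and $\phi$ is continuous and piecewise $C^1$ in time, with values in $C^\infty(X)$.
\item Let $h$ be $1$, $\omega$ or $\delta\omega+\sigma$. If $f\in C^\infty(X)$ and $f+Pf=\OO(h)$, then $f=\OO(h)$.
\item $\sigma\nabla\phi=\OO(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first bound $\phi$. For $x\in X$ let $U_x=\{a\in X:|x-a|\le\sigma\}$, whose measure is comparable to $\sigma^d$. Then
\[
\mu(U_x)\ge\int_{U_x\times U_x}\bar r\dd m\ge\theta\sigma^{-d}\Big(\int_{U_x}e^\phi\dd\mu\Big)^2,
\]
so $\int_{U_x}e^\phi\dd\mu\le C\sigma^d$. Summing over a $\sigma$-net in the identity $e^{-\phi}=\Av(\sigma^{-d}e^{\phi(a)-\bar c/\kappa})$ gives $e^{-\phi}\le C$. Inserting this bound in the same identity gives $e^{-\phi}\ge\theta$.

Next we invert $I+P$. The probability measures $P(x,\cdot)$ and $P^2(x,\cdot)$ both have density at least $\theta\sigma^{-d}$ on $U_x$. Their difference therefore has total variation at most $2-4\tau$, for some fixed $\tau>0$. Under both of them $|\eta|$ has bounded mean. Suppose that a weight $h$ satisfies $h(a)\le(1+b|\eta|)h(x)$, where $b$ is a small enough constant. Then $\frac12(P-P^2)$ has operator norm at most $1-\tau$ for the norm $\sup|f/h|$. Since
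\[
(I-\tfrac12P)(I+P)=I+\tfrac12(P-P^2),
\]
the operator $I+P$ is invertible and
\begin{equation}
\label{eq:inverse}
\sup|f/h|\le C\sup|(f+Pf)/h| .
\end{equation}
This applies to the three weights in ii), after replacing $\omega$ by the comparable function $\sigma/(\sigma+b\ell)$. The regularity of $\phi$ in time now follows from the implicit function theorem and the identity for $e^{-\phi}$.

For $|\beta|\ge1$ we have $\Av Z^\beta\bar r=0$. The quotient $Z^\beta\bar r/\bar r$ equals $Z^\beta\phi(x)+Z^\beta\phi(a)$ plus a polynomial in lower $Z$-derivatives of $\phi$ and in $Z$-derivatives of $\bar c/\kappa=\OO(1)$. By induction $(I+P)Z^\beta\phi$ is bounded, and \eqref{eq:inverse} proves i). Consequently
\[
Z^\beta\bar r=\bar r\,\OO(1),\qquad\Av\big(\bar r\,\OO(h)\big)=\OO(h).
\]
The commutator $Z^\beta Pf-PZ^\beta f$ is a sum of terms $\Av(\bar r\,\OO(1)\,Z^{\beta'}f(a))$ with $|\beta'|<|\beta|$. Hence ii) also follows from \eqref{eq:inverse} by induction.

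For iii), differentiating $\Av\bar r=1$ gives
\begin{equation}
\label{eq:gradphi}
\kappa\nabla\phi=\Av(\bar r\,\nabla\bar c).
\end{equation}
Adding the divergence theorem for $\int\nabla_a(\bar r\mu)\dd a$, we obtain
\[
(I+P)(\sigma\nabla\phi)=\sigma^{-1}\Av\big(\bar r\,(\nabla_x+\nabla_a)\bar c\big)-\sigma P\nabla\log\mu+\sigma\int_{\partial X}\bar r(x,a)\mu(a)\nml(a)\dd S(a).
\]
The function $(\nabla_x+\nabla_a)\bar c$ vanishes to second order on the diagonal, so the first two terms are $\OO(\sigma)$. The last term is at most $Ce^{-\theta\ell(x)^2/\kappa}\le C\omega$. The same bound holds for its $Z$-derivatives, after integration by parts along $\partial X$. Now apply ii).
\end{proof}

\begin{lemma}
\label{lem:residual}
There are $E_0,E_1,E_2=\OO(\delta\omega+\sigma)$, with $E_2$ independent of $a$, such that
\begin{align}
\label{eq:residual}
\partial_t\bar r&=\Div\big(\kappa\nabla\bar r+\bar r\,\nabla(c-\kappa\phi)+\sigma\bar rE_1\big)+\bar rE_0,\\
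\label{eq:residual-p}
Q\,\Av(\bar r\,\nabla c)&=\kappa\nabla\phi+\sigma QE_2 .
\end{align}
Moreover $|\partial_t\log w|\le C\delta\jb^2$.
\end{lemma}

\begin{proof}
Matrices are evaluated at $a$; evaluating them at $x$ instead changes them by $\OO(\sigma)$. We have $\sigma^{-1}\nabla c=A\eta+\OO(\sigma)$ and $\sigma^{-1}\nabla\bar c=M\eta+\OO(\sigma)$. Hence
\[
\kappa\nabla\bar r+\bar r\,\nabla(c-\kappa\phi)=\bar r\,\nabla(c-\bar c)=W-\sigma\bar rE_1,\qquad W:=-\sigma\big(1-e^{-\ell(x)/\sigma}\big)\,\bar r\,B\eta,
\]
with $E_1=\OO(\delta\omega+\sigma)$. The field $W$ vanishes on $\partial X$, so its weak divergence is the classical one. By Lemma \ref{lem:phi} iii),
\[
\Div W=\bar r\,\big[-\tr B+M\eta\cdot B\eta+\OO(\delta\omega)\big].
\]
On the other hand, \eqref{eq:rbar} and \eqref{eq:riccati} give
\begin{align*}
\partial_t\log\bar r&=\partial_t\phi(x)+\partial_t\phi(a)+\tfrac d2\gamma_t-\kappa^{-1}(\gamma_t\bar c+\partial_t\bar c)\\
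&=\partial_t\phi(x)+\partial_t\phi(a)+\tfrac d2\gamma_t+M\eta\cdot B\eta+\OO(\sigma).
\end{align*}
The quadratic terms agree. With $f=\partial_t\phi+\frac d4\gamma_t+\frac12\tr B$ we find
\[
E_0:=\bar r^{-1}(\partial_t\bar r-\Div W)=f(x)+f(a)+\OO(\delta\omega+\sigma).
\]
Each fiber of $\bar r$ has mass one, so $\int\bar rE_0\dd\mu(x)=0$. Since $\bar r$ is symmetric, this says that $f+Pf=\OO(\delta\omega+\sigma)$. By Lemma \ref{lem:phi} ii), $f$ and $E_0$ are $\OO(\delta\omega+\sigma)$. This proves \eqref{eq:residual}. It also gives $|\partial_t\phi|\le C\delta$, and the bound on $\partial_t\log w$ follows from \eqref{eq:rbar} and \eqref{eq:riccati}.

By \eqref{eq:gradphi}, identity \eqref{eq:residual-p} holds with
\[
E_2=\sigma^{-1}\Av\big(\bar r\,\nabla(c-\bar c)\big)=-B(t,x)\,\Av(\bar r\eta)+\OO(\sigma).
\]
Using \eqref{eq:gradphi} once more, $M(t,x)\Av(\bar r\eta)=\sigma\nabla\phi+\OO(\sigma)=\OO(\omega)$. This gives the bound on $E_2$.
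\end{proof}

\section{Stability uniformly in the regularization}
\label{sec:stability}

We use the time-dependent scalar product $(g,g')=\int g\cdot g'\,w^{-1}\dd m$ with norm $\|\cdot\|$, and the dissipation norm given by $\tn{g}^2=\|\jb g\|^2+\|\sigma\nabla g\|^2$. Their higher order versions are
\[
\|g\|_j^2=\sum_{|\beta|\le j}\big\|\jb^{2(j-|\beta|)}Z^\beta g\big\|^2,\qquad
\tn{g}_j^2=\sum_{|\beta|\le j}\tn{\jb^{2(j-|\beta|)}Z^\beta g}^2 .
\]
Since $\bar r(x,a)^2=w(x,a)w(a,x)$, both $w$ and $\bar r^2/w$ are at most $C\sigma^{-d}e^{-\theta|\eta|^2}$. Also $|\bar r-w|\le C\sigma|\eta|^3(\bar r+w)$. Hence $|\Av w-1|\le C\sigma$ and, for $q=q(x)$,
\begin{equation}
\label{eq:basic}
\big|\Av(\jb^N|g|)\big|_0\le C_N\|g\|,\qquad\|\jb^N\bar rq\|\le C_N|q|_0,\qquad\|(\bar r-w)q\|\le C\sigma|q|_0 .
\end{equation}
With $q_0:=QE_2$, Lemma \ref{lem:residual} and \eqref{eq:omega} give
\begin{equation}
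\label{eq:forcing}
\|\bar rE_0\|_k^2+\|\bar rE_1\|_k^2+\|\bar rq_0\|_k^2+|q_0|_k^2\le C\delta^2\sigma .
\end{equation}

\begin{lemma}
\label{lem:poincare}
For every $a\in X$ and $f\in H^1(X)$, with integration in $x$,
\[
\int\jb^2f^2w\dd\mu\le C\int(f^2+\kappa|\nabla f|^2)w\dd\mu,\qquad
\min_{z\in\R}\int(f-z)^2w\dd\mu\le C\kappa\int|\nabla f|^2w\dd\mu .
\]
\end{lemma}

\begin{proof}
This is a Lyapunov argument in the spirit of \cite{BBCG}. As $\phi$ and $\log\mu$ are bounded, we may replace $w\dd\mu$ by $e^{-\tilde c/\kappa}\dd x$. By \eqref{H2}, the divergence of $f^2e^{-\tilde c/\kappa}\xi$ has nonnegative integral, and so
\[
\frac\lambda2\int|\eta|^2f^2e^{-\tilde c/\kappa}\dd x\le C\int\big(f^2+|\eta||f|\,\sigma|\nabla f|\big)e^{-\tilde c/\kappa}\dd x .
\]
Young's inequality gives the first claim. For a large constant $L$, it follows that
\[
\int f^2w\dd\mu\le2\int_{|\eta|\le L}f^2w\dd\mu+C\kappa\int|\nabla f|^2w\dd\mu .
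\]
For small $\sigma$, the set $\{x\in X:|\eta|\le L\}$ lies in a subset of $X$ that is uniformly bi-Lipschitz equivalent to a cube of side $L\sigma$. On this subset $w$ is comparable to a constant. Subtract from $f$ its mean over the subset and use the ordinary Poincar\'e inequality there.
\end{proof}

Define
\[
\D g=\sigma w\nabla(g/w)=\sigma\nabla g+\sigma^{-1}g\,\nabla(\tilde c-\kappa\phi).
\]
The last coefficient is at most $C\jb$. So by Lemma \ref{lem:poincare}, $\tn{g}$ is comparable to $\|g\|+\|\D g\|$. The pressure and the flux of \eqref{eq:flow}, linearized at $\bar r$ and divided by $\sigma$, are
\[
q[g]=\sigma^{-1}Q\,\Av(g\nabla c),\qquad
\Fl g=\sigma\nabla g+\sigma^{-1}g\,\nabla(c-\kappa\phi)-\bar rq[g]=\D g-gB\eta-\bar rq[g].
\]
By \eqref{eq:basic}, $|q[g]|_j\le C\|g\|_j$. We call $g$ \emph{balanced} if both marginals of $gm$ vanish. The following lemma is where the two marginal constraints are used.

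\begin{lemma}[Coercivity]
\label{lem:coercive}
If $g$ is balanced, then $(\D g,\Fl g)\ge\theta\tn{g}^2$.
\end{lemma}

\begin{proof}
Write $q=q[g]=\sigma\nabla\pi$ with $\pi\in H^1(X)$. Since $\Av g=0$, we have $\Av\D g=\sigma^{-1}\Av(g\nabla c)+\Av(gB\eta)$. As $Q$ is an orthogonal projection,
\[
|(wq,\D g-wq)|=\Big|\int q\cdot\Av(gB\eta)+|q|^2(1-\Av w)\dd\mu\Big|\le C\delta\|g\|^2 .
\]
Together with \eqref{eq:basic}, this gives
\[
(\D g,\Fl g)\ge\|\D g-wq\|^2-C\delta\tn{g}^2 .
\]
Now $\D g-wq=\sigma w\nabla(g/w-\pi)$. By Lemma \ref{lem:poincare} there is $z\in L^2(\mu)$ such that
\[
C\|\D g-wq\|^2\ge\big\|g-w\,(\pi(x)+z(a))\big\|^2\ge\|g\|^2 .
\]
The last step holds because a balanced $g$ is orthogonal to $w\,(\pi(x)+z(a))$. It follows that $\|\D g\|\le\|\D g-wq\|+C\|g\|\le C\|\D g-wq\|$. The claim follows for small $\delta$.
\end{proof}

\begin{lemma}[Linear estimate]
\label{lem:linear}
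For $j\in\{0,k\}$ there is a time-dependent quadratic form $\mathcal N_j$, comparable to $\|\cdot\|_j^2$ and with $\mathcal N_0=\|\cdot\|^2$, with the following property. If $g$ is balanced, solves
\[
\partial_tg=\sigma\Div(\Fl g+J)+F,
\]
and $\tn{g}_j$, $\|J\|_j$, $\|F\|_j$ are locally square integrable in time, then
\[
\ddt\mathcal N_j(g)+\theta\tn{g}_j^2\le C\big(\|J\|_j^2+\|F\|_j^2\big).
\]
\end{lemma}

\begin{proof}
Testing with $g/w$ gives
\[
\frac12\ddt\|g\|^2=-(\D g,\Fl g+J)+(g,F)-\frac12(g,g\,\partial_t\log w).
\]
The last term is at most $C\delta\tn{g}^2$ by Lemma \ref{lem:residual}. So the case $j=0$ follows from Lemma \ref{lem:coercive}.

Next we add weights. Let $n\le2k$ and $g_n=\jb^ng$, and test with $\jb^{2n}g/w$. Both $\jb^{-n}\D(\jb^{2n}g)$ and $\jb^n\D g$ differ from $\D g_n$ by at most $C|g_n|$. Also $|\partial_t\jb|\le\delta\jb$ and $\|\jb^n\bar rq[g]\|\le C\|g\|$. Hence
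\[
\ddt\|g_n\|^2+\theta\tn{g_n}^2\le C\big(\|g_n\|^2+\|\jb^nJ\|^2+\|\jb^nF\|^2\big).
\]
For every $L\ge1$ we have $\|g_n\|^2\le L^{-2}\tn{g_n}^2+L^{2n}\|g\|^2$. Take $L$ large and add a large multiple $K$ of the unweighted estimate. This gives
\begin{equation}
\label{eq:weighted}
\ddt\big(\|g_n\|^2+K\|g\|^2\big)+\theta\tn{g_n}^2\le C\big(\|\jb^nJ\|^2+\|\jb^nF\|^2\big).
\end{equation}

Finally we add derivatives. The function $Z^\beta g$ is balanced. By \eqref{eq:comm} it solves the same equation, with data $Z^\beta F$ and $J_\beta$. Here
\[
|J_\beta|\le C\sum_{|\beta'|\le|\beta|}|Z^{\beta'}J|+C\sum_{|\beta'|<|\beta|}\big(\jb|Z^{\beta'}g|+\sigma|\nabla Z^{\beta'}g|\big)+\jb^N\bar r\,\tilde q,
\]
for a function $\tilde q(x)$ with $|\tilde q|_0\le C\sum_{|\beta'|<|\beta|}\|Z^{\beta'}g\|$. We have used that all $Z$-derivatives of $\sigma^{-1}\nabla c$ and $\sigma\nabla\phi$ are bounded by $C\jb$, that $Z^\alpha\bar r=\bar r\,\OO(1)$, and the commutator bound for $Q$. Apply \eqref{eq:weighted} to $Z^\beta g$ with $n=2(k-|\beta|)$. The part of the right-hand side that involves $g$ is controlled by the terms of $\tn{g}_k^2$ of order less than $|\beta|$. Multiplying by $b^{|\beta|}$, with $b$ a small constant, and summing over $|\beta|\le k$ absorbs these terms. The sum defines $\mathcal N_k$.
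\end{proof}

\begin{lemma}[Products]
\label{lem:product}
For any $g=g(x,a)$, $q=q(x)$ and $j\in\{0,k\}$,
\begin{align}
\label{eq:prod1}
\|gq\|_j^2&\le C\sigma^{-1}\|g\|_j\tn{g}_j\,|q|_k^2,\\
\label{eq:prod2}
\|gq\|^2&\le C\sigma^{-1}\|g\|_k\tn{g}_k\,|q|_0^2,\\
\label{eq:prod3}
\|gq\|^2&\le C\sigma^{-1}\|g\|\,\tn{g}\,\|q\|_{L^{2d+2}}^2 .
\end{align}
\end{lemma}

\begin{proof}
Let $n\ge0$ and $|\beta|+n\le j$. Put
\[
h=\jb^{2(j-|\beta|-n)}w^{-1/2}Z^\beta g,\qquad\Theta=\Av(h^2).
\]
By Lemma \ref{lem:phi}, $|Z^\alpha\log w|\le C\jb^2$ for $|\alpha|\ge1$, and $\sigma|\nabla Z^\alpha\log w|\le C\jb$ for all $\alpha$. So each $Z$ that falls on $w^{-1/2}$ costs a factor $\jb^2$, which is what the weights in $\|\cdot\|_j$ provide. For $|\alpha|\le n$ we obtain $\|Z^\alpha h\|_{L^2(m)}\le C\|g\|_j$ and $\|\sigma\nabla Z^\alpha h\|_{L^2(m)}\le C\tn{g}_j$. Since $Z$ and $\nabla$ commute with $\Av$,
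\begin{equation}
\label{eq:Theta}
\|Z^\alpha\Theta\|_{W^{1,1}}\le C\sigma^{-1}\|g\|_j\tn{g}_j\qquad(|\alpha|\le n).
\end{equation}

By the Leibniz rule, $\|gq\|_j^2$ is bounded by a sum of integrals $\int\Theta\,|Z^{\beta'}q|^2\dd\mu$ with $|\beta'|=n$. If $n\ge d-1$, use \eqref{eq:Theta} and the first inequality in \eqref{eq:sobolev}. Otherwise $n+d-1\le k$, and the second inequality applies with $f=|Z^{\beta'}q|^2$. This proves \eqref{eq:prod1}. For \eqref{eq:prod2}, take $j=n=k$ and use the first inequality. For \eqref{eq:prod3}, take $j=n=0$ and use $W^{1,1}\subset L^{(d+1)/d}$ together with H\"older's inequality.
\end{proof}

We can now construct one exact solution that follows $\bar r$ for all time.

\begin{lemma}
\label{lem:tracking}
Let $\hat r$ be the weak solution on $[t_1,\infty)$ with $\hat r(t_1)=\bar r(t_1)$, and let $\hat g=\hat r-\bar r$. Then for $t_1\le s\le t$,
\[
\|\hat g(t)\|_k^2\le C\delta^2\sigma(t),\qquad\int_s^t\sigma^{-1}\tn{\hat g}_k^2\dd t'\le C\delta^2(1+t-s).
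\]
\end{lemma}

\begin{proof}
We first check that these norms are finite. On bounded time intervals all weights are bounded above and below. Consider the heat equation $\partial_tf=\Div(\kappa\nabla f+J)$, with an initial datum of finite $\|\cdot\|_k$ norm and $\int\|J\|_k^2\dd t<\infty$. Its solution is continuous for $\|\cdot\|_k$, and $\sup_t\|f\|_k^2+\int\tn{f}_k^2\dd t$ is bounded by the data. This is the usual tangential regularity, obtained from \eqref{eq:comm} by difference quotients along the flows of the fields $Z$.

Insert $J=r\nabla(c-p[r])$. If $r-1$ is balanced, then $\Div\Av J=0$, and so $f-1$ is balanced. The right-hand side of \eqref{eq:prod1} is only linear in $\tn{g}_k$. Hence $r\mapsto f$ is a contraction on a ball in the above norm, on a time interval whose length is controlled by the initial $\|\cdot\|_k$ norm. The fixed point is nonnegative, as one sees by testing with $\min\{r,0\}$ and using \eqref{eq:prod1} with $j=0$. By Lemma \ref{lem:wp} it equals $\hat r$. So $\hat r$ keeps this regularity as long as $\|\hat g\|_k$ stays bounded.

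By \eqref{eq:residual-p}, the pressure gradient of $\hat r$ is $\kappa\nabla\phi+\sigma\hat q$, where $\hat q=q_0+q[\hat g]$. Subtracting \eqref{eq:residual} from \eqref{eq:flow} gives
\[
\partial_t\hat g=\sigma\Div\big(\Fl\hat g-\hat g\hat q-\bar r(q_0+E_1)\big)-\bar rE_0 .
\]
Let $y=\sigma^{-1}\mathcal N_k(\hat g)$, so that $y(t_1)=0$ and $|\hat q|_k^2\le C\sigma(y+\delta^2)$. Lemma \ref{lem:linear}, \eqref{eq:prod1} and \eqref{eq:forcing} yield
\[
\dot y+\theta\sigma^{-1}\tn{\hat g}_k^2\le C(y+\delta^2)\,\sigma^{-1}\tn{\hat g}_k^2+\tfrac\delta2y+C\delta^2 .
\]
Note that $y\le C\sigma^{-1}\tn{\hat g}_k^2$. As long as $y\le\delta$, the first two terms on the right can be absorbed, and
\[
\dot y+\tfrac\theta2\sigma^{-1}\tn{\hat g}_k^2\le C\delta^2 .
\]
This gives $y\le C\delta^2<\delta$. So the bound holds for all times, and integration gives the second claim.
\end{proof}

Equation \eqref{eq:flow} does not regularize in $a$, so a general solution need not have a finite norm $\|\cdot\|_k$ at any time. We therefore compare it with $\hat r$ in the norm $\|\cdot\|$ only.

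\begin{lemma}
\label{lem:attraction}
There is a constant $b>0$ with the following property. Let $s>t_1$, let $r$ be a weak solution on $[s,\infty)$ with $r(s)$ bounded, and put $g=r-\hat r$. Assume one of the following:
\begin{enumerate}[label=\alph*)]
\item $\|g(s)\|^2\le b\,\sigma(s)^{3d+3}$;
\item $|q[g(t)]|_k^2\le\delta\sigma(t)$ for all $t\ge s$.
\end{enumerate}
Then $\|g(t)\|^2\le2e^{-\theta(t-s)}\|g(s)\|^2$ for all $t\ge s$. In case a), also $\|g(t)\|^2\le2b\,\sigma(t)^{3d+3}$.
\end{lemma}

\begin{proof}
The function $g$ is balanced and solves
\[
\partial_tg=\sigma\Div\big(\Fl g-g\hat q-\hat g\,q[g]-g\,q[g]\big).
\]
By \eqref{eq:prod1}, \eqref{eq:prod2} and Lemma \ref{lem:tracking},
\[
\|g\hat q\|^2\le C\delta^2\tn{g}^2,\qquad\|\hat g\,q[g]\|^2\le C\sigma^{-1}\tn{\hat g}_k^2\|g\|^2 .
\]
In case b), \eqref{eq:prod1} also gives $\|g\,q[g]\|^2\le C\delta\tn{g}^2$.

In case a) we use that $g$ is a difference of two couplings, so that $\Av|g|\le2$. The field $\sigma^{-1}\Av(g\nabla c)$ is thus bounded by $C/\sigma$, and its $L^2$ norm is at most $C\|g\|$. Interpolation, the boundedness of $Q$ on $L^{2d+2}$, and \eqref{eq:prod3} give
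\[
\|g\,q[g]\|^2\le C\sigma^{-3}\|g\|^{2/(d+1)}\tn{g}^2 .
\]
This is at most $Cb^{1/(d+1)}\tn{g}^2$ as long as $\|g\|^2\le3b\sigma^{3d+3}$.

In both cases, for small $b$ and $\delta$, Lemma \ref{lem:linear} yields
\[
\ddt\|g\|^2\le\big(-2\theta+C\sigma^{-1}\tn{\hat g}_k^2\big)\|g\|^2 .
\]
Gronwall's lemma and Lemma \ref{lem:tracking} give the stated decay. Finally $\sigma(t)\ge e^{-\delta(t-s)/2}\sigma(s)$. If $(3d+3)\delta\le2\theta$, the decay implies $\|g\|^2\le2b\sigma^{3d+3}$ in case a), so the provisional bound never fails.
\end{proof}

\section{Convergence to the optimal map}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Under the general hypotheses there are $\gamma_0,\theta,C>0$ such that the following holds for every $\gamma_0$-admissible schedule and every $\rho^0\in\Gamma(\mu,\nu)$.
\begin{enumerate}[label=\roman*)]
\item For all $t\ge0$, the weak solution of \eqref{eq:PDE1}--\eqref{eq:PDE3} satisfies
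\[
\int|y-T(x)|^2\dd\rho_t+\int|\nabla\Pi_t-\nabla\Pi_*|^2\dd\mu+\Big(\int V\dd\rho_t-\min_{\rho\in\Gamma(\mu,\nu)}\int V\dd\rho\Big)\le C\kappa(t).
\]
\item If $\kappa\equiv\eps$ on $[t_\eps,\infty)$, then $\|\rho_t-\rho^\eps\|_{TV}\le C\eps^{-1}e^{-\theta(t-t_\eps)}$ for all $t\ge t_\eps$.
\item Let $\kappa(t)=e^{-\gamma t}$ with $0<\gamma\le\gamma_0$. Let $G_t$ be the law of $(x,T(a))$, where $a$ has law $\mu$ and, given $a$, the point $x$ is Gaussian with mean $a$ and covariance $\kappa(t)(A(a)-\frac\gamma2I)^{-1}$. Then $\|\rho_t-G_t\|_{TV}\le C\kappa(t)^{1/4}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\delta$ so small that the results of Sections \ref{sec:approx} and \ref{sec:stability} hold. From now on constants may depend on $\delta$, and $\gamma_0\le\delta$.

By \eqref{H1} and \eqref{eq:flow}, $\int|\nabla p|^2\dd\mu\le\int|\nabla c|^2\dd\rho_t\le C\int|x-a|^2\dd\rho_t$. So i) reduces to the bound $\int|x-a|^2\dd\rho_t\le C\kappa(t)$. Both i) and iii) are trivial while $\kappa\ge\delta^4/2$. If $\eps\ge\delta^4/2$, then ii) follows from Lemma \ref{lem:moderate} with $s=t_\eps$ and $\gamma=0$. We may thus assume that the schedule goes below $\delta^4/2$. Let $t_2$ be the first time at which it takes this value, so that $t_2-t_1\ge\gamma_0^{-1}\log2$.

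Apply Lemma \ref{lem:moderate} on $[t_1,t_2]$, both to the given solution $r$ and to $\hat r$. Since $w(t_2)$ is bounded below by a constant that depends only on $\delta$ and the data,
\[
\|r(t_2)-\hat r(t_2)\|^4\le C\big(e^{-\theta/\gamma_0}+\gamma_0\big).
\]
We now choose $\gamma_0$ so small that this implies condition a) of Lemma \ref{lem:attraction} at $s=t_2$. Together with Lemma \ref{lem:tracking} we obtain, for $t\ge t_2$,
\begin{equation}
\label{eq:final}
\|r-\hat r\|\le Ce^{-\theta(t-t_2)},\qquad\|r-\bar r\|\le C\sigma^{1/2}.
\end{equation}
In particular $\|r\|\le C$. By \eqref{eq:basic}, $\int|\eta|^2r\dd m\le C$, which proves i).

For ii), recall that $\bar r$ and $w$ do not depend on time after $t_3=t_\eps+\lambda^{-1}\log(1/\eps)+1$. For $\tau>0$ the shift $\hat r(\cdot+\tau)$ is a weak solution on $[t_3,\infty)$. Its difference with $\hat r$ is $\hat g(\cdot+\tau)-\hat g$, which satisfies condition b) of Lemma \ref{lem:attraction} by Lemma \ref{lem:tracking}. Since $\|\cdot\|$ controls the $L^1(m)$ norm,
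\[
\|\hat r(t+\tau)-\hat r(t)\|_{L^1(m)}\le Ce^{-\theta(t-t_3)}\qquad(t\ge t_3).
\]
As $\tau\to\infty$ we have $\hat r(t+\tau)\to r^\eps$, by Lemma \ref{lem:moderate} with $\underline\kappa=\eps$ and $\gamma=0$. With \eqref{eq:final} this gives $\|\rho_t-\rho^\eps\|_{TV}\le Ce^{-\theta(t-t_3)}$, which is trivially true for $t<t_3$ as well. Taking $\theta\le\lambda$ proves ii).

For iii), by \eqref{eq:final} it suffices to compare $\bar rm$ with $G_t$ fiber by fiber. The labels with $\ell(a)<\sigma^{1/2}$ have total mass at most $C\sigma^{1/2}$. For the other labels, Lemma \ref{lem:phi} iii) and \eqref{eq:omega} give $|\phi(x)-\phi(a)|\le C\sigma^{1/2}\jb^2$. Evaluating \eqref{eq:M} shows that $|M-(A-\frac\gamma2I)|\le Ce^{-\lambda(t-t_1)}\le C\kappa$. So the probability density $x\mapsto\bar r(x,a)\mu(x)$ equals
\[
\mu(a)e^{2\phi(a)}\sigma^{-d}\exp\Big(-\tfrac12\eta\cdot\big(A(a)-\tfrac\gamma2I\big)\eta+O\big(\sigma^{1/2}\jb^3\big)\Big).
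\]
With or without the error term, this function is at most $C\sigma^{-d}e^{-\theta|\eta|^2}$. Dropping the error term therefore changes it by $O(\sigma^{1/2})$ in $L^1(X)$. The resulting Gaussian has mass $O(\sigma)$ outside $X$, so its total mass is $1+O(\sigma^{1/2})$. Normalizing it proves iii).
\end{proof}

\begin{remark}
With $\kappa(t)=\max\{e^{-\gamma_0t},\eps\}$, part ii) gives $\|\rho_t-\rho^\eps\|_{TV}\le\tau$ after time $C(1+\log(1/\eps)+\log(1/\tau))$. Part iii) shows that the order $\kappa(t)$ in \eqref{eq:headline} is attained. It also shows that the limiting profile keeps a memory of the cooling rate.
\end{remark}

\begin{remark}
Since the initial plan is arbitrary, an unknown $\gamma_0$ can be handled by reheating. In the $n$-th stage, run the schedule $e^{-s/n}$ for $0\le s\le2^n$. This rule does not depend on the data. At the end $t$ of each stage with $n\ge1/\gamma_0$, the error in i) is at most $Ce^{-\theta t/\log t}$.
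\end{remark}

\section{Optimality of the exponential order}
\label{sec:lower}

The entropy of a solution grows at most linearly, whatever the value of $\kappa$. This limits the speed at which a plan can concentrate on a graph.

\begin{lemma}
Let $\rho^0$ have a bounded density with respect to $\mu\otimes\nu$. There is $C$, depending also on this bound, such that for \emph{every} schedule and all $t\ge0$,
\[
\int|y-T(x)|^2\dd\rho_t\ge C^{-1}e^{-Ct}.
\]
Moreover, if $\eps\in(0,1]$ and $\|\rho_t-\rho^\eps\|_{TV}\le\frac12$, then $t\ge C^{-1}\log(1/\eps)-C$.
\end{lemma}

\begin{proof}
Since $\Av\nabla r=0$, the pressure drops out of \eqref{eq:entropy}. Hence
\[
\ddt\int r\log r\dd m\le-\int\nabla r\cdot\nabla c\dd m=\int\big(\Av(r\Delta c)-\nabla\cdot\Av(r\nabla c)\big)\dd\mu\le C,
\]
by the divergence theorem for the bounded $H^1$ field $\Av(r\nabla c)$. So $\int r\log r\dd m\le C(1+t)$. With $s=\int|x-a|^2\dd\rho_t$, the Gibbs variational inequality gives
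\[
\int r\log r\dd m\ge-1-\log\int e^{-|x-a|^2/s}\dd m\ge-\tfrac d2\log s-C .
\]
As $T$ is bi-Lipschitz, this proves the first claim.

Parts i) and ii) of Theorem \ref{thm:main} imply $\int|x-a|^2\dd\rho^\eps\le C\eps$. So for a large constant $L$, the set $S=\{|x-a|\le L\sqrt\eps\}$ has $\rho^\eps(S)\ge\frac34$. If $\|\rho_t-\rho^\eps\|_{TV}\le\frac12$, then $\rho_t(S)\ge\frac12$. Consequently
\[
\int r\log r\dd m\ge\rho_t(S)\log\frac1{m(S)}-\log2\ge\tfrac d4\log(1/\eps)-C,
\]
and the second claim follows.
\end{proof}

\begin{remark}
\label{rem:noPL}
The uniform rate in Theorem \ref{thm:main} ii) does not come from a global inequality $\mathcal I\ge\theta(\nrg_\kappa-\min\nrg_\kappa)$. Take the quadratic cost and let $\nu$ be even. The density of $\rho^\kappa$ with respect to $\mu\otimes\nu$ is $e^{(x\cdot y-u_\kappa(x)-v_\kappa(y))/\kappa}$, and $\nabla u_\kappa(x)$ is the conditional mean of $y$. Consider the image of $\rho^\kappa$ under $y\mapsto-y$. Its velocity field is $2(y+\nabla u_\kappa)$, so its dissipation \eqref{eq:dissipation} is
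\[
4\int|y-\nabla u_\kappa(x)|^2\dd\rho^\kappa\le4\int|y-T(x)|^2\dd\rho^\kappa\le C\kappa .
\]
Its excess energy is $2\int x\cdot y\dd\rho^\kappa$, which tends to $2\int x\cdot T(x)\dd\mu>0$ as $\kappa\to0$. The best constant in such an inequality is therefore $O(\kappa)$.
\end{remark}

\appendix

\section{A lemma on Ma--Trudinger--Wang costs}

\begin{lemma}
Let $V$ be smooth, and let $-V$ satisfy the twist, nondegeneracy and weak curvature conditions (A1), (A2), (A3w) of \cite{TW}. Let $X$ and $Y$ be smooth and uniformly $c$-convex with respect to each other in the sense of \cite{TW}, and let $\mu$ and $\nu$ have smooth positive densities. Then \eqref{H1} and \eqref{H2} hold.
\end{lemma}

\begin{proof}
We use two known results. By \cite[Theorems 1.1--1.3]{TW}, the optimal map $T$ is a smooth diffeomorphism with a smooth Kantorovich potential $\Pi_*$. It satisfies $\nabla\Pi_*(x)=\nabla V(x,T(x))$, and $A(a)=\nabla^2c(a,a)$ is positive definite on $X$. By \cite[Section 4]{FKM}, the function $c(\cdot,a)$ has convex sublevel sets in the coordinates $z=\Phi_a(x):=-\nabla_yV(x,T(a))$. By assumption, $X_a=\Phi_a(X)$ is uniformly convex.

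Define $\xi(x,a)=\Phi_a'(x)^{-1}(\Phi_a(x)-\Phi_a(a))$. The convexity of $X_a$ gives $\xi\cdot\nml\ge0$ on $\partial X$. Since $\xi=x-a+O(|x-a|^2)$ and $A>0$, the inequalities in \eqref{H1} and \eqref{H2} hold near the diagonal. By compactness it remains to show that $c>0$ and $\xi\cdot\nabla c>0$ for $x\ne a$.

The first holds because $a$ is a strict local minimum of $c(\cdot,a)$ and the sublevel sets are convex. For the second, note that $\nabla c(x,a)=\nabla V(x,T(a))-\nabla V(x,T(x))$ is nonzero by the twist condition. Let $\zeta\neq0$ be this gradient in the coordinates $z$. The convex set $\{c(\cdot,a)\le c(x,a)\}$ lies in the half-space $\{\zeta\cdot(z-\Phi_a(x))\le0\}$, and it contains a neighborhood of $\Phi_a(a)$ in $X_a$. Hence
\[
\xi\cdot\nabla c=\zeta\cdot(\Phi_a(x)-\Phi_a(a))\ge0 .
\]
If equality held, the boundary of the half-space would support $X_a$ at $\Phi_a(a)$ and would contain the second point $\Phi_a(x)$ of $X_a$. This contradicts uniform convexity.
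\end{proof}

\end{document}
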